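# The isoperimetric inequality for hermitian and quaternionic quermassintegrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be any proper non-zero real subspace of $\mathbb C^n$. We prove that, among convex bodies of given volume, balls uniquely minimize the mean volume of the projections onto the subspaces $gE$, $g\in U(n)$. We prove the corresponding inequality for mixed volumes as well. There is no restriction on the dimension of $E$, on its Kähler angles, or on the symmetry of the bodies. We also prove the isoperimetric inequality for projections onto quaternionic subspaces of $\mathbb H^n$. The complex and quaternionic cases answer a question of Saroglou and Wannerer.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^N$ and $\kappa_N=|B|$. The volume radius of a convex body $K$ is $r(K)=(|K|/\kappa_N)^{1/N}$. For $E$ in the real Grassmannian $\mathrm{Gr}_k$, let $P_E$ be the orthogonal projection onto $E$. For a measure $\nu$ on $\mathrm{Gr}_k$, put
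$$v_E(K_1,\dots,K_k)=\kappa_k^{-1}V(P_EK_1,\dots,P_EK_k),\qquad \mu_\nu=\int v_E\,d\nu(E),$$
where $V$ is the mixed volume in $E$. We write $\mu_\nu(K)=\mu_\nu(K,\dots,K)=\kappa_k^{-1}\int|P_EK|\,d\nu$.

If $\nu$ is the $O(N)$-invariant probability measure, then $\mu_\nu$ is a normalized quermassintegral. The Aleksandrov–Fenchel inequality then gives the classical isoperimetric inequalities
$$\mu_\nu(K_1,\dots,K_k)\ge r(K_1)\cdots r(K_k).\tag{1}$$
In hermitian integral geometry [2, 7], the real Grassmannian of $\mathbb C^n$ splits into $U(n)$-orbits, indexed by multiple Kähler angles. Each orbit has its own *hermitian quermassintegral* $\mu_\nu$. We determine whether (1) holds for these.

### Previous results

- Abardia and Wannerer [1] proved Aleksandrov–Fenchel inequalities for hermitian quermassintegrals of degree $2$ when $\cos^2\theta\le\frac{n+1}{2n}$, and of degree $3$ when $\cos^2\theta\le\frac{3(n+1)}{5n-1}$. These give sharp comparisons between the degrees $1,2,3$, but no comparison with volume. They also showed that the Aleksandrov–Fenchel inequality fails for complex lines. Later inequalities for averages of mixed volumes [9, 14] concern other families.
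- Saroglou and Wannerer [15] conjectured complex and quaternionic versions of the affine quermassintegral inequality of Milman and Yehudayoff [13]. They pointed out that even its consequence $\mu_\nu(K)\ge r(K)^k$, for the complex and quaternionic Grassmannians, is open. They settled the case of projections onto lines when $K$ is the unit ball of a complex or quaternionic norm.
- For general bodies, the geometric Brascamp–Lieb inequality [3, 4] gives $\mu_\nu(K)\ge c\,r(K)^k$ with the non-sharp constant $c=\kappa_N^{k/N}/\kappa_k<1$.

### New results

**Theorem 1.** *Let $1\le k\le 2n-1$, and let $\nu$ be any $U(n)$-invariant probability measure on the real $k$-dimensional subspaces of $\mathbb C^n$. Then all convex bodies $K_1,\dots,K_k$ satisfy*
$$\mu_\nu(K_1,\dots,K_k)\ge r(K_1)\cdots r(K_k).$$
*For bodies with interior points, equality holds if and only if all $K_i$ are balls. The same holds, in every degree, for $SU(n)$ on $\mathbb C^n$ ($n\ge2$), $G_2$ on $\mathbb R^7$ and $\mathrm{Spin}(7)$ on $\mathbb R^8$.*

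In particular, every real $k$-plane $E\subset\mathbb C^n$, whether complex, Lagrangian or neither, satisfies
$$\int_{U(n)}|P_{gE}K|\,dg\ \ge\ \kappa_k\left(\frac{|K|}{\kappa_{2n}}\right)^{k/2n}.$$

**Theorem 2.** *Let $1\le m\le n-1$, and let $\nu$ be the invariant probability measure on the quaternionic $m$-planes of $\mathbb H^n$. Then $\mu_\nu(K)\ge r(K)^{4m}$ for every convex body $K$. For bodies with interior points, equality holds if and only if $K$ is a ball.*

These results do not follow from a comparison with the classical quermassintegrals. For complex or quaternionic subspaces they become false if volume is replaced by any other intrinsic volume of positive degree (Section 7).

We do not prove the stronger affine conjecture of [15]. We also do not treat the other orbits of the symplectic groups, or $\mathrm{Spin}(9)$.

### Method

We study a minimizer, with minimum value $\lambda$. Its Euler–Lagrange equation and a determinant inequality of Ball–Barthe type [4] show that an auxiliary curvature integral $\mu^\flat$ is at least $\lambda^{-k/(N-k)}$. The key step is an exact identity: $\mu_\nu-\mu^\flat$ is a positive multiple of the mean increase of $\mu_\nu$ under a random hyperplane reflection. At a minimizer this increase is non-negative, so $\lambda\ge1$. Averaging over competitors in this way is in the spirit of Lawson and Simons [12]. Theorem 2 is then reduced to Theorem 1 by a sum-of-squares formula in $\mathbb H^2$.

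## 2. Preliminaries

Our reference for convex geometry is [16]. Throughout, $d=N-k$, $S=S^{N-1}$ and $S_E=S\cap E$. Spheres, Grassmannians and compact groups carry their invariant probability measures. We write $R|_E$ for the restriction of a symmetric matrix, viewed as a quadratic form, to a subspace $E$. The $j$-th elementary symmetric function of the eigenvalues is $\sigma_j$.

We fix a compact group $G\subset O(N)$ that is transitive on $S$, and a $G$-invariant probability measure $\nu$ on $\mathrm{Gr}_k$. We abbreviate $\mu=\mu_\nu$.

**The classical case.** If $\nu$ is $O(N)$-invariant, Kubota's formula and the Aleksandrov–Fenchel inequality give
$$\mu(K_1,\dots,K_k)=\frac{V(K_1,\dots,K_k,B[d])}{\kappa_N}\ge\prod_{i=1}^k\left(\frac{V(K_i[N-1],B)}{\kappa_N}\right)^{1/(N-1)}.$$
The isoperimetric inequality then gives (1), with equality only for balls. If $k=1$ or $k=N-1$, then $\nu$ is necessarily $O(N)$-invariant. So we assume $2\le k\le N-2$ from now on.

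**Klain's theorem** [11]. An even, continuous, translation-invariant valuation of degree $k$ that vanishes on all $k$-dimensional convex bodies is zero.

**Determinants.** For positive definite $R$, Jacobi's identity reads
$$\det(R|_E)=\det R\cdot\det(R^{-1}|_{E^\perp}).$$
Let $\mathsf D$ be the mixed discriminant, normalized by $\mathsf D(R,\dots,R)=\det R$.

**Lemma 3.** *Let $\pi$ be a probability measure on the $j$-planes of a Euclidean space, and let $R_1,\dots,R_j$ be positive definite. Then*
$$\log\int\mathsf D(R_1|_E,\dots,R_j|_E)\,d\pi\ \ge\ \frac1j\operatorname{tr}\Big[\Big(\int P_E\,d\pi\Big)\sum_i\log R_i\Big].$$

*Proof.* For a unit vector $e$, concavity gives $\log\langle Re,e\rangle\ge\langle(\log R)e,e\rangle$. Summing over an orthonormal eigenbasis of $R|_E$ gives $\log\det(R|_E)\ge\operatorname{tr}(P_E\log R)$. Combine this with Aleksandrov's inequality $\mathsf D(A_1,\dots,A_j)\ge\prod_i(\det A_i)^{1/j}$ and Jensen's inequality. ∎

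**Area measures.** Call $K$ *smooth* if its support function $h_K$ is $C^\infty$ on $S$. Put $R_K(u)=\nabla^2h_K+h_KI$ on $u^\perp$. For $u\in E$ we have $R_{P_EK}(u)=R_K(u)|_{E\cap u^\perp}$.

We normalize area measures to be probability measures for the unit ball. Let $\mathsf S_K$ be the surface area measure of $K$, so that $r(K)^N=\int h_K\,d\mathsf S_K$. Let $\mathsf S_\nu(K_2,\dots,K_k)$ be the $\nu$-average of the mixed area measures of $P_EK_2,\dots,P_EK_k$ on $S_E$. It is a positive measure, it depends weakly continuously on the bodies, and
$$\mu(K_1,\dots,K_k)=\int h_{K_1}\,d\mathsf S_\nu(K_2,\dots,K_k).$$

Choose $E\sim\nu$, and then choose $u$ uniformly in $S_E$. By transitivity, $u$ is uniform on $S$. Let $\nu_u$ be the $G$-equivariant conditional law of $E$ given $u$. Define $\nu^u$ in the same way, with $u$ uniform in $S_{E^\perp}$. For positive semidefinite matrices on $u^\perp$, set
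$$p_u(R_2,\dots,R_k)=\int\mathsf D(R_2|_{E\cap u^\perp},\dots,R_k|_{E\cap u^\perp})\,d\nu_u(E),$$
$$p^\flat_u(R_1,\dots,R_k)=\int\mathsf D(R_1|_E,\dots,R_k|_E)\,d\nu^u(E).$$
Both are non-negative and increasing in each argument. For smooth bodies,
$$\mathsf S_\nu(K_2,\dots,K_k)=p_u(R_{K_2},\dots,R_{K_k})\,du.$$

**Non-smooth bodies.** In general, $\nabla^2h_K+h_KI$ is a measure with values in positive semidefinite matrices. Let $R_K$ be the density of its absolutely continuous part. By a theorem of Aleksandrov, the absolutely continuous part of $\mathsf S_K$ has density $\det R_K$ (see [10, 16]).

For a smooth probability density $\chi$ on $G$, the Minkowski average $K^\chi=\int_G gK\,\chi(g)\,dg$ is smooth. Discarding the singular part gives
$$R_{K^\chi}(u)\ge\int_G g\,R_K(g^{-1}u)\,g^{-1}\,\chi(g)\,dg.\tag{2}$$
As $\chi$ concentrates at the identity, $K^\chi\to K$. The right side of (2) tends to $R_K$ in $L^1$, and hence almost everywhere along a subsequence. By monotonicity and Fatou's lemma, arbitrary convex bodies therefore satisfy
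$$\mathsf S_\nu(K_2,\dots,K_k)\ge p_u(R_{K_2},\dots,R_{K_k})\,du.\tag{3}$$

## 3. Minimizers

We consider two problems.

- **(M)** Minimize $\mu(\mathbf K)$ over tuples $\mathbf K=(K_1,\dots,K_k)$ with all $r(K_i)=1$.
- **(D)** Do the same, subject to $K_1=\dots=K_k$.

**Lemma 4.** *In either problem, the infimum $\lambda$ is positive and attained. Every minimizer is a limit of admissible tuples $\mathbf K^j$ with the following property. There are numbers $\lambda_j\to\lambda$ such that, almost everywhere on $S$, the matrices $R_i=R_{K_i^j}$ are positive definite and*
$$p_u\big((R_l)_{l\ne i}\big)\le\lambda_j\det R_i\qquad(1\le i\le k).\tag{4}$$

*Proof. Compactness.* Let $|\cos(E,E')|$ be the Jacobian of $P_E\colon E'\to E$. The map $G\times S_E\to S$, $(g,u)\mapsto gu$, is a submersion. The preimage of $S_{E'^\perp}$ therefore has dimension $\dim G-1$, so $gE\cap E'^\perp=0$ for almost every $g$. Thus, for each $E'$, we have $|\cos(E,E')|>0$ for $\nu$-almost every $E$.

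Let $a_1\ge\dots\ge a_N$ be the semi-axes of the John ellipsoid of $K_i$. Their product is at least $N^{-N}$, so $b_i:=a_1\cdots a_k\ge N^{-k}$. Let $E_i$ be the span of the first $k$ axes. Then
$$\mu(\mathbf K)\ge\int\prod_iv_E(K_i)^{1/k}\,d\nu\ge\prod_ib_i^{1/k}\int\prod_i|\cos(E,E_i)|^{1/k}\,d\nu\ge c\prod_ib_i^{1/k}.$$
Here $c>0$, because the last integral is a positive continuous function of $(E_1,\dots,E_k)$. Hence $\lambda>0$, and a bound on $\mu(\mathbf K)$ bounds each $b_i$. Since $a_k^d\ge N^{-N}/b_i$ and $a_1\le b_i/a_k^{k-1}$, it also bounds the diameters. The sublevel sets of $\mu$ are therefore compact modulo translations.

*A perturbed problem.* Fix a minimizer $\mathbf K^0$. Choose smooth bodies $L_i$ close to $K_i^0$, with $R_{L_i}>0$. In problem (D), choose them equal. For $\varepsilon>0$, let $\mathbf K$ minimize
$$\mathcal F(\mathbf K)=\mu(\mathbf K)+\varepsilon\sum_i\int h_{K_i}\,d\mathsf S_{L_i}$$
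over admissible tuples. Comparison with $\mathbf K^0$ gives
$$\lambda\le\mathcal F(\mathbf K)\le\lambda+O(\varepsilon),\qquad \sum_i\int h_{K_i}\,d\mathsf S_{L_i}\le\sum_i\int h_{K_i^0}\,d\mathsf S_{L_i}.$$
Let $\varepsilon\to0$ and $L_i\to K_i^0$. Any limit $\mathbf K'$ of translates of these minimizers satisfies $\sum_i\int h_{K_i'}\,d\mathsf S_{K_i^0}\le k$. By Minkowski's first inequality and its equality case, each $K_i'$ is a translate of $K_i^0$.

*The Euler–Lagrange equation.* Place the origin in the interior of $K_i$, and write $h=h_{K_i}$. For $\varphi\in C(S)$, take the Wulff shape of $h+t\varphi$ and rescale it to volume radius one. These bodies converge to $K_i$ as $t\to0$. By Aleksandrov's variational lemma [16, §7.5], their support functions satisfy, uniformly and for both signs of $t$,
$$h_t\le h+t\psi+o(t),\qquad\psi=\varphi-h\int\varphi\,d\mathsf S_{K_i}.$$
Put $\mathsf T_i=\mathsf S_\nu((K_l)_{l\ne i})+\varepsilon\mathsf S_{L_i}$. In problem (M), replacing $K_i$ by the new body increases $\mathcal F$ by at most $t\int\psi\,d\mathsf T_i+o(t)$. In problem (D), replace the $k$ arguments one at a time. Positivity and weak continuity of $\mathsf S_\nu$ give the same bound multiplied by $k$.

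In both cases, minimality forces $\int\psi\,d\mathsf T_i=0$ for every $\varphi$. Hence
$$\mathsf T_i=\Big(\int h\,d\mathsf T_i\Big)\mathsf S_{K_i}\le\mathcal F(\mathbf K)\,\mathsf S_{K_i}.$$
Taking absolutely continuous parts and using (3), we get
$$p_u((R_l)_{l\ne i})+\varepsilon\det R_{L_i}\le\mathcal F(\mathbf K)\det R_i\quad\text{a.e.}$$
This proves both $R_i>0$ and (4). ∎

## 4. Quadratic measures and the reflection identity

Let $\pm\xi_E\in\Lambda^k\mathbb R^N$ be the unit Plücker vector of $E$. Let $\mathcal Q$ be the space of functions $E\mapsto Q(\xi_E)$, where $Q$ is a quadratic form. Call $\nu$ *quadratic* if its cosine transform
$$C\nu(E')=\int|\cos(E,E')|\,d\nu(E)$$
belongs to $\mathcal Q$.

**Lemma 5.** *For the groups in Theorem 1, every invariant measure is quadratic.*

*Proof.* The function $C\nu$ is the Klain function of the invariant valuation $\kappa_k\mu$. That is, $\kappa_k\mu(K)=C\nu(E')\,|K|$ for $K\subset E'$.

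By [2, 7], the Klain functions of $U(n)$-invariant valuations are linear combinations of the elementary symmetric functions of the squared cosines of the Kähler angles. The $q$-th such function is $|\xi_E\,\llcorner\,\omega^q/q!|^2$, where $\omega$ is the Kähler form. It lies in $\mathcal Q$.

For $SU(n)$, additional Klain functions occur only for $k=n$. They are the real and imaginary parts of $\det_{\mathbb C}(\xi_E)^2$ and, for even $n$, of $\det_{\mathbb C}(\xi_E)\,\omega^{n/2}(\xi_E)$ [5]. For $G_2$, the Klain functions are spanned by constants and the squares of the invariant $3$-form and $4$-form [6]. Finally, $\mathrm{Spin}(7)$ contains $SU(4)$. ∎

For the rest of this section, $\nu$ is quadratic. We first replace it by a signed quadratic density. For a function $f$ on $\mathrm{Gr}_k$, write $\mu_f=\int v_E\,f(E)\,dE$.

**Lemma 6.** *There is $f\in\mathcal Q$ with $\mu=\mu_f$ such that, for all $u\in S$ and all positive definite $R$ on $u^\perp$,*
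$$p_u(R,\dots,R)=\int_{E\ni u}\det(R|_{E\cap u^\perp})f(E)\,dE,\qquad p_u^\flat(R,\dots,R)=\int_{E\perp u}\det(R|_E)f(E)\,dE.\tag{5}$$

*Proof.* Define $f\in\mathcal Q$ by $\int\phi f\,dE=\int\phi\,d\nu$ for all $\phi\in\mathcal Q$. The $O(N)$-module $L^2(\mathrm{Gr}_k)$ is multiplicity-free, so the equivariant self-adjoint operator $C$ preserves the submodule $\mathcal Q$. Hence $C\nu-Cf$ lies in $\mathcal Q$ and is orthogonal to $\mathcal Q$. Thus $C\nu=Cf$, and Klain's theorem gives $\mu=\mu_f$.

Polarize this identity. Since support functions span a dense subspace of $C(S)$, the two associated area measures agree. For a smooth body their densities are continuous, and any positive definite $R$ occurs as $R_K(u)$. This proves the first formula.

Since $|\cos(E^\perp,E'^\perp)|=|\cos(E,E')|$, the same argument applies to the projections onto $E^\perp$. It gives
$$\int\det(R|_{E^\perp\cap u^\perp})\,d\nu^u=\int_{E\perp u}\det(R|_{E^\perp\cap u^\perp})f(E)\,dE.$$
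Replace $R$ by $R^{-1}$ and use Jacobi's identity in $u^\perp$ to obtain the second formula. ∎

Define two operators on $u^\perp$ by
$$A_u=\int P_{E^\perp}\,d\nu_u(E),\qquad A_u^\flat=\int P_E\,d\nu^u(E).$$

**Lemma 7.** $A_u/d=A_u^\flat/k$.

*Proof.* Evaluate (5) and its first derivative at $R=I$. This shows that $f$ has mean one on both $\{E\ni u\}$ and $\{E\perp u\}$, and that
$$A_u=\int_{E\ni u}P_{E^\perp}f\,dE,\qquad A_u^\flat=\int_{E\perp u}P_Ef\,dE.$$
Fix a unit vector $w\perp u$. Let $f_{11}$, $f_{10}$, $f_{01}$ be the means of $f$ over the sets
$$\{E\ni u,w\},\qquad\{E\ni u,\ E\perp w\},\qquad\{E\perp u,\ E\ni w\},$$
respectively.

A uniform $E\ni u$ has Plücker vector $u\wedge(\sqrt s\,w+\sqrt{1-s}\,x)\wedge\xi'$. Here $s=|P_Ew|^2$ has law $\mathrm{Beta}(\frac{k-1}2,\frac d2)$. The pair $(x,\xi')$ consists of a unit vector and an orthogonal $(k-2)$-plane in $\{u,w\}^\perp$; it is uniform and independent of $s$. The cross term in $f$ is odd in $x$, so
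$$\mathbb E[f\mid s]=sf_{11}+(1-s)f_{10}.$$
Averaging gives $(k-1)f_{11}+df_{10}=N-1$. Exchanging $u$ and $w$ shows that $f_{10}=f_{01}$. Moreover,
$$\langle A_uw,w\rangle=\mathbb E[(1-s)f]=\frac{d(k-1)f_{11}+d(d+2)f_{10}}{N^2-1}=\frac{d\,(N-1+2f_{10})}{N^2-1}.$$
The same computation for the quadratic function $E^\perp\mapsto f(E)$ gives
$$\langle A_u^\flat w,w\rangle=\frac{k\,(N-1+2f_{01})}{N^2-1}.\qquad∎$$

For smooth bodies, define
$$\mu^\flat(\mathbf K)=\int_Sp_u^\flat(R_{K_1},\dots,R_{K_k})\,du.$$
Let $\rho_w$ be the reflection in $w^\perp$, acting on all entries of a tuple at once.

**Proposition 8 (reflection identity).** *If $\nu$ is quadratic, then*
$$\mu^\flat(\mathbf K)=\mu(\mathbf K)-\frac{N(N+2)}{4d}\int_S\big(\mu(\rho_w\mathbf K)-\mu(\mathbf K)\big)\,dw.\tag{6}$$

*Proof.* By polarization, we may take all bodies equal to $K$. Let $F$ be a $(k+1)$-plane and $x\in S_F$. Cauchy's projection formula in $F$ reads
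$$v_{F\cap x^\perp}(K)=c_k\int_{S_F}|\langle u,x\rangle|\det(R_K|_{F\cap u^\perp})\,du,\tag{7}$$
where $c_k$ makes $c_k|\langle u,x\rangle|\,du$ a probability measure.

The function $f_F(x)=f(F\cap x^\perp)$ is a quadratic form on $S_F$. Let $\bar f_F$ be its mean. For fixed $u$, the measure $c_k|\langle u,x\rangle|\,dx$ has second moment matrix $(I+u\otimes u)/(k+2)$. Hence
$$c_k\int_{S_F}|\langle u,x\rangle|f_F(x)\,dx=\frac{(k+1)\bar f_F+f_F(u)}{k+2}.$$
Multiply (7) by $f_F(x)$ and integrate over $x$ and $F$. By (5), the term $f_F(u)$ contributes $\mu^\flat(K)$. By (7) again, the term $\bar f_F$ contributes $\mu_{\mathcal Mf}(K)$, where $\mathcal Mf(E)=\int_{F\supset E}\bar f_F\,dF$. Thus
$$\mu^\flat=\mu_f-(k+1)\mu_{\mathcal Mf-f}.\tag{8}$$

Let $\mathcal Jf(E)$ be the mean of $f((E\cap e^\perp)\oplus\mathbb Rx)$ over $e\in S_E$ and $x\in S_{E^\perp}$. The mean of a quadratic form on a sphere is its normalized trace, so
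$$\mathcal Mf-f=\frac k{k+1}(\mathcal Jf-f).$$
Next write $w=\cos\alpha\,e+\sin\alpha\,x$. The reflection $\rho_w$ fixes $E\cap e^\perp$ and sends $e$ to $-(\cos2\alpha\,e+\sin2\alpha\,x)$. The cross term in $f(\rho_wE)$ is odd in $x$, and $\mathbb E\sin^22\alpha=4kd/(N(N+2))$. Therefore
$$\int_Sf(\rho_wE)\,dw-f(E)=\frac{4kd}{N(N+2)}(\mathcal Jf-f)(E).$$
Substituting the last two formulas in (8) gives (6). ∎

We use (6) to extend $\mu^\flat$ continuously to all convex bodies. The argument that proved (3) gives
$$\mu^\flat(\mathbf K)\ge\int_Sp_u^\flat(R_{K_1},\dots,R_{K_k})\,du.\tag{9}$$

## 5. Proof of Theorem 1

The proof works for every transitive group $G$ and every quadratic $G$-invariant probability measure $\nu$. The inequality is trivial if some body has empty interior. By homogeneity, it suffices to show that $\lambda=1$ in problem (M), and that all minimizers consist of balls. Testing with balls gives $\lambda\le1$.

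Let $\mathbf K$ be any minimizer, and let $\mathbf K^j$, $\lambda_j$ and $R_i$ be as in Lemma 4. At almost every $u$, put $X=\sum_i\log R_i$. Since $\int P_{E\cap u^\perp}\,d\nu_u=I-A_u$, inequality (4) and Lemma 3 give
$$\log\lambda_j+\operatorname{tr}\log R_i\ge\frac1{k-1}\operatorname{tr}\Big[(I-A_u)\sum_{l\ne i}\log R_l\Big].$$
Summing over $i$ yields $\operatorname{tr}(A_uX)\ge-k\log\lambda_j$. By Lemmas 3 and 7,
$$\log p_u^\flat(R_1,\dots,R_k)\ge\frac1k\operatorname{tr}(A_u^\flat X)=\frac1d\operatorname{tr}(A_uX)\ge-\frac kd\log\lambda_j.$$
By (9) and continuity, $\mu^\flat(\mathbf K)\ge\lambda^{-k/d}$.

Reflections preserve volume, so $\mu(\rho_w\mathbf K)\ge\lambda$ for every $w$. Proposition 8 now gives
$$\lambda^{-k/d}\le\mu^\flat(\mathbf K)=\lambda-\frac{N(N+2)}{4d}\int_S\big(\mu(\rho_w\mathbf K)-\lambda\big)\,dw\le\lambda.$$
Hence $\lambda=1$.

The integral in this display must then vanish. Its integrand is continuous and non-negative, so every reflection of every minimizer is again a minimizer. Reflections generate $O(N)$, and therefore $\mu(g\mathbf K)=1$ for all $g\in O(N)$. Averaging over $g$ shows that $\mathbf K$ attains equality in the classical case of (1). So all $K_i$ are balls. ∎

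## 6. Quaternionic subspaces

Regard $\mathbb H^n$ as a left vector space, with imaginary units $i_1,i_2,i_3$ and $i_0=1$. Let $N=4n$ and $G=Sp(n)Sp(1)$. For $u\in S$, put
$$u_a=i_au,\qquad \mathcal V=\operatorname{span}(u_1,u_2,u_3),\qquad H=(\mathbb Hu)^\perp,$$
so that $u^\perp=\mathcal V\oplus H$.

For $R>0$ on $u^\perp$, let $\widehat R=(R^{-1}|_H)^{-1}$ be the Schur complement, and put $\delta(R)=(\det\widehat R)^{1/(N-4)}$. Then
$$\langle\widehat Ry,y\rangle=\min_{z\in\mathcal V}\langle R(y+z),y+z\rangle,\qquad\det R=\det(R|_{\mathcal V})\,\delta(R)^{N-4}.\tag{10}$$
The first formula shows that $\delta$ is increasing and concave in $R$.

For $3\times3$ matrices, put $e_j=\sigma_j/\binom3j$. Let $m_4(K)=\int v_\ell(K)\,d\ell$, where $\ell$ runs over the quaternionic lines.

**Proposition 9.** *If $K$ is smooth and $R=R_K>0$, then*
$$m_4(K)\ge\frac1{10}\int_S\Big(\delta(R)^4+6\,\delta(R)^3e_1(R|_{\mathcal V})+3\,\delta(R)^2e_2(R|_{\mathcal V})\Big)\,du.$$

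### 6.1. Proof of Theorem 2, assuming Proposition 9

We claim that any convex body with $R_K>0$ and $\delta(R_K)\ge1$ almost everywhere satisfies
$$r(K)^N\ge\frac1{10}\Big(1+6\int_Sh_K\,du+3\,r(K)^2\Big).\tag{11}$$
By (2), together with the monotonicity, concavity and $G$-invariance of $\delta$, the smooth bodies $K^\chi$ satisfy the same hypotheses everywhere. So we may assume that $K$ is smooth and contains the origin. By (10),
$$r(K)^N=\int h_K\det R\,du\ge\int h_K\det(R|_{\mathcal V})\,du=m_4(K).$$

By Kubota's formula in each quaternionic line, $\int e_j(R|_{\mathcal V})\,du$ is the mean of $v_E(K)$ over the $j$-planes $E$ contained in quaternionic lines. For $j=1$, this mean is $\int h_K\,du$.

For $j=2$, a random such plane is $\operatorname{span}(u,qu)$, where $u\in S$ and the imaginary unit quaternion $q$ are uniform and independent. For fixed $q$, this is a uniform complex line for the complex structure $q$. By Theorem 1, the mean is at least $r(K)^2$. Proposition 9 now gives (11).

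Let $K$ minimize problem (D) for the measure $\nu$ of Theorem 2, and take $K^j$ and $\lambda_j$ from Lemma 4. Under $\nu_u$, the space $E^\perp$ is a uniform quaternionic subspace of $H$. Hence $\int P_{E^\perp}\,d\nu_u=\frac d{N-4}P_H$. Use (4), Jacobi's identity, and Lemma 3 for the matrix $R^{-1}|_H$, where $R=R_{K^j}$. This gives
$$\lambda_j\ge\int\det(R^{-1}|_{E^\perp})\,d\nu_u\ge\delta(R)^{-d}\quad\text{a.e.}$$
So (11) holds for $\lambda_j^{1/d}K^j$, and in the limit for $\lambda^{1/d}K$.

The last body has volume radius $r=\lambda^{1/d}$. By Urysohn's inequality, $r^N\ge(1+6r+3r^2)/10$, which is impossible for $r<1$. Thus $\lambda=1$. Now (11) gives $\int h_K\,du\le1=r(K)$. By the equality case of Urysohn's inequality, $K$ is a ball. ∎

### 6.2. Proof of Proposition 9

**Step 1: reduction to $n=2$.** Apply the case $n=2$ to the projections of $K$ onto quaternionic planes, and average. Given $u$, a uniform plane through $u$ is $\mathbb Hu\oplus\ell'$, where $\ell'$ is a uniform quaternionic line in $H$. By (10), the Schur complement for the projected body is $\widehat R|_{\ell'}$. The proof of Lemma 3 gives $\mathbb E\log\det(\widehat R|_{\ell'})^{1/4}\ge\log\delta(R)$. Jensen's inequality for each of the three powers then gives the general case.

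From now on $n=2$, so $\dim H=4$.

**Step 2: a formula for $m_4$.** For a smooth field of quadratic forms $Q_u$ on $\Lambda^3u^\perp$, put
$$I_Q(K)=\int_S\det R\;\operatorname{tr}(Q_u\,\Lambda^3R^{-1})\,du.$$
Computing the trace in an eigenbasis of $R$ shows that $I_Q$ depends only on the values of $Q$ on decomposable $3$-vectors.

Apply (7) with $F=\ell\oplus\mathbb Rx$, where $x\in S_{\ell^\perp}$, and average over $\ell$ and $x$. Here $F^\perp=\operatorname{span}(i_1x,i_2x,i_3x)$. By invariance, $u$ is uniform on $S$. Given $u$, we have
$$\pm x=\sqrt c\,u+\sqrt s\,y,\qquad c+s=1,$$
where $y$ is uniform in $S_H$ and independent of $s$. The weight $|\langle u,x\rangle|$ on the $4$-sphere $S_F$ gives $s$ the density $2s$ on $[0,1]$.

Write $y_a=i_ay$. Jacobi's identity gives $m_4=I_{Q^*}$, where
$$Q^*(\xi)=\mathbb E\Big\langle\xi,\bigwedge_{a=1}^3(\sqrt c\,u_a+\sqrt s\,y_a)\Big\rangle^2.$$

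To compute this, let $\xi_j$ be the component of $\xi$ in $\Lambda^j\mathcal V\otimes\Lambda^{3-j}H$. With $(a,a',a'')$ denoting cyclic permutations of $(1,2,3)$, write
$$\xi_3=D\,u_1\wedge u_2\wedge u_3,\qquad\xi_2=\sum_au_{a'}\wedge u_{a''}\wedge z_a,\qquad\xi_1=\sum_au_a\wedge w_a.$$
Identify the Kähler forms $\omega_a=\langle i_a\,\cdot,\cdot\rangle$ with bivectors. Then
$$\omega_a=u\wedge u_a+u_{a'}\wedge u_{a''}+\eta_a,\qquad\eta_a=y\wedge y_a+y_{a'}\wedge y_{a''}.$$
The $\eta_a$ do not depend on $y$, and they form an orthogonal basis of the self-dual part of $\Lambda^2H$. Define the following linear functions of $\xi$:
$$M_{ab}=\langle\eta_a,w_b\rangle,\qquad T=\operatorname{tr}M,\qquad\zeta=-\sum_ai_az_a.$$

Let $\xi$ be decomposable. By density and homogeneity, we may compute with $D=1$. Then $\xi=\bigwedge_a(u_a+z_a)$ and $w_a=z_{a'}\wedge z_{a''}$. A decomposable bivector has self-dual and anti-self-dual parts of equal norm, so $|\xi_1|^2=|M|^2$. Expanding the square gives
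$$|\zeta|^2=|\xi_2|^2+2DT.$$
The inner product defining $Q^*$ equals $\det(\sqrt c\,I+\sqrt s\,Z)$, where $Z_{ab}=\langle z_a,y_b\rangle$. We need the following averages over $y$ of $\sigma_j=\sigma_j(Z)$.

- Since $\sigma_1=\langle\zeta,y\rangle$, we have $\mathbb E\sigma_1^2=|\zeta|^2/4$.
- We have $\sigma_2=\sum_a\langle w_a,y_{a'}\wedge y_{a''}\rangle$. The self-dual part of $y_{a'}\wedge y_{a''}$ is $\eta_a/2$. The three anti-self-dual parts form a uniformly rotated orthogonal frame, with squared lengths $1/2$. Hence $\mathbb E\sigma_2=T/2$ and $\mathbb E\sigma_2^2=T^2/4+|M|^2/12$.
- Choose a unit vector $y^0\in H$ orthogonal to $z_1,z_2,z_3$, with corresponding matrix $Z^0$. Then $\sigma_3=\langle y,y^0\rangle\det Z^0$, and $M$ is the adjugate of $Z^0$. Hence $\mathbb E\sigma_3^2=|\xi_0|^2/4$ and $\mathbb E\sigma_1\sigma_3=\operatorname{tr}Z^0\det Z^0/4=\sigma_2(M)/4$.

Terms that are odd in $y$ vanish. The means of $c^3,c^2s,cs^2,s^3$ are $\frac1{10},\frac1{15},\frac1{10},\frac25$. Therefore, on decomposable vectors,
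$$60\,Q^*=6D^2+|\xi_2|^2+6DT+\tfrac32T^2+\tfrac12|M|^2+3\sigma_2(M)+6|\xi_0|^2.$$
Using $2\sigma_2(M)=T^2-\operatorname{tr}M^2$, we rewrite this as
$$60\,Q^*=Q_3+Q_2+Q_1+2\mathcal N,\tag{12}$$
where
$$Q_3=6D^2,\qquad Q_2=2|\xi_2|^2+|\zeta|^2,\qquad Q_1=T^2+\big|\tfrac12(M+M^{\mathsf T})\big|^2,$$
$$\mathcal N=3|\xi_0|^2-|\xi_2|^2+2DT+2\sigma_2(M).$$

**Step 3: $I_{\mathcal N}=0$.** Write $\mathcal N_u=\sum\pm\alpha_l^2$, with $3$-forms $\alpha_l$ on $u^\perp$. Up to a constant, $I_{\mathcal N}(K)$ is the integral of $\sum\pm(*\alpha_l)(dx)\wedge\alpha_l(du)$ over the normal cycle of $K$. It therefore extends to an even, continuous, translation-invariant valuation of degree $4$.

Let $W$ be a real $4$-plane and $K\subset W^\perp$. Only the part $K\times S_W$ of the normal cycle contributes. By Klain's theorem, it suffices to prove
$$\int_{S_W}\mathcal N_u(\xi_{W\cap u^\perp})\,du=0\quad\text{for every }W.\tag{13}$$

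Bernig and Solanes [8] proved that every $Sp(2)Sp(1)$-orbit of $4$-planes contains a plane with orthonormal basis
$$i_\alpha(\cos\vartheta_\alpha,\sin\vartheta_\alpha),\qquad\alpha=0,1,2,3,$$
for some real numbers $\vartheta_\alpha$. Take such a $W$, and identify it with $\mathbb H$ by sending these basis vectors to $i_\alpha$. Then
$$\omega_a(x,x')=\langle p_ai_ax+q_axi_a,x'\rangle,$$
where $p_a+q_a=\cos(\vartheta_0-\vartheta_a)$ and $p_a-q_a=\cos(\vartheta_{a'}-\vartheta_{a''})$. With $\phi_a=\frac12(\vartheta_0+\vartheta_a-\vartheta_{a'}-\vartheta_{a''})$, this says
$$p_a=\cos\phi_{a'}\cos\phi_{a''},\qquad q_a=-\sin\phi_{a'}\sin\phi_{a''}.\tag{14}$$

Let $u$ correspond to the unit quaternion $g$. Identify $W\cap u^\perp$ with $\operatorname{Im}\mathbb H$ via $t\mapsto tg$. Put $\mathbf p_a=p_ai_a$ and $\mathbf q_a=q_aOi_a$, where $Ot=gt\bar g$ is uniform in $SO(3)$. The projection of $u_a$ to $W$ is $\mathbf p_a+\mathbf q_a$, and
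$$\omega_a(tg,t'g)=\langle\mathbf p_a-\mathbf q_a,t\times t'\rangle.$$
Thus, for $\xi=\xi_{W\cap u^\perp}$, we have $D=\det(\mathbf p_a+\mathbf q_a)_a$. The matrix $\widetilde M=M+DI$ has entries
$$\widetilde M_{ab}=\langle\xi,\omega_a\wedge u_b\rangle=\langle\mathbf p_a-\mathbf q_a,\mathbf p_b+\mathbf q_b\rangle.$$

Let $\Gamma$ be the Gram matrix of the vectors $\mathbf p_a+\mathbf q_a$. Its eigenvalues are the squared cosines of the principal angles between $\mathcal V$ and $W\cap u^\perp$. Hence $\sum_j|\xi_j|^2t^j=\det(I+(t-1)\Gamma)$. Substituting this and $M=\widetilde M-DI$ gives
$$\mathcal N=3-3\sigma_1(\Gamma)+2\sigma_2(\Gamma)+2\sigma_2(\widetilde M)-2D\operatorname{tr}\widetilde M.$$

The entries of $O$ have mean $0$ and variance $1/3$, are uncorrelated, and equal their cofactors. Put
$$X=\sum_{a\ne b}p_a^2q_b^2,\qquad Y=\sum_{a<b}(p_a^2p_b^2+q_a^2q_b^2).$$
Using $\sigma_2(\Gamma)=\sum_{a<b}|(\mathbf p_a+\mathbf q_a)\times(\mathbf p_b+\mathbf q_b)|^2$, we obtain
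$$\mathbb E\sigma_1(\Gamma)=\sum_a(p_a^2+q_a^2),\qquad\mathbb E\sigma_2(\Gamma)=Y+\tfrac23X,\qquad\mathbb ED=p_1p_2p_3+q_1q_2q_3.$$
The matrix $\widetilde M$ has diagonal entries $p_a^2-q_a^2$ and is skew off the diagonal. Hence
$$\operatorname{tr}\widetilde M=\sum_a(p_a^2-q_a^2),\qquad\mathbb E\sigma_2(\widetilde M)=(Y-X)+\tfrac13X.$$

Let $s_1,s_2,s_3$ be the elementary symmetric functions of the numbers $\cos2\phi_a$. By (14),
$$\mathbb E\sigma_1(\Gamma)=\frac{3+s_2}2,\qquad Y=\frac{3+3s_2+s_1(s_1+s_3)}8,\qquad\mathbb ED=\frac{s_1+s_3}4,\qquad\operatorname{tr}\widetilde M=s_1.$$
Consequently
$$\mathbb E\,\mathcal N=3-\tfrac32(3+s_2)+4Y-\tfrac12s_1(s_1+s_3)=0.$$
This proves (13).

**Step 4: the pointwise estimate.** By (12) and Step 3,
$$60\,m_4=I_{Q_3}+I_{Q_2}+I_{Q_1}.$$
Each $Q_j$ is a sum of squares of linear functions of $\xi_j$ alone, and is invariant under the stabilizer of $u$ in $G$. The traces of these forms are
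$$\operatorname{tr}Q_3=6,\qquad\operatorname{tr}Q_2=24+12=36,\qquad\operatorname{tr}Q_1=6+12=18.$$

Completing the square gives $R^{-1}=U^{\mathsf T}CU$, where $C=(R|_{\mathcal V})^{-1}\oplus\widehat R^{-1}$, and $U-I$ maps $\mathcal V$ into $H$ and vanishes on $H$. If $\alpha\in\Lambda^j\mathcal V\otimes\Lambda^{3-j}H$, then $(\Lambda^3U)\alpha-\alpha$ has only components of lower degree in $\mathcal V$. These are $\Lambda^3C$-orthogonal to $\alpha$. Therefore
$$\operatorname{tr}(Q_j\Lambda^3R^{-1})\ge\Phi(\widehat R^{-1}),\qquad\text{where}\quad\Phi(L)=\operatorname{tr}\Big(Q_j\big[\Lambda^j(R|_{\mathcal V})^{-1}\otimes\Lambda^{3-j}L\big]\Big).$$

In an eigenbasis of $L$, the function $\Phi(L)$ is a non-negative combination of products of $3-j$ distinct eigenvalues. The subgroup of $G$ fixing $\mathbb Hu$ pointwise is transitive on $S_H$, so the gradient of $\Phi$ at $I$ is scalar. Each eigenvalue thus occurs with the same total weight. The arithmetic–geometric mean inequality gives
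$$\Phi(L)\ge\Phi(I)(\det L)^{(3-j)/4}.$$
The stabilizer of $u$ acts on $\mathcal V$ as $SO(3)$, and hence irreducibly on $\Lambda^j\mathcal V$. So $\Phi(I)=\operatorname{tr}Q_j\cdot e_j((R|_{\mathcal V})^{-1})$. Multiplying by $\det R=\delta(R)^4\det(R|_{\mathcal V})$, we get
$$\det R\;\operatorname{tr}(Q_j\Lambda^3R^{-1})\ge\operatorname{tr}Q_j\cdot\delta(R)^{j+1}e_{3-j}(R|_{\mathcal V}).$$
Summing over $j=1,2,3$ and integrating proves Proposition 9. ∎

## 7. Volume cannot be replaced by another intrinsic volume

Let $r_j(K)$ be the radius of the ball that has the same $j$-th intrinsic volume as $K$. Classically, $r_1\ge\dots\ge r_{N-1}\ge r_N=r$.

**Proposition 10.** *Let $\nu$ be the invariant probability measure on the complex or quaternionic subspaces of real dimension $k$, where $0<k<N$. There are smooth convex bodies arbitrarily close to $B$ with $\mu_\nu(K)^{1/k}<r_{N-1}(K)$.*

*Proof.* In the quaternionic case, use the complex structure $i_1$. Let $h_K=1+\varepsilon\varphi$, where $\varphi$ is the multiple of $\operatorname{Re}z_1^l$ with $\int\varphi^2\,du=1$. This is a support function for small $\varepsilon$.

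On each complex subspace $E$, the function $\varphi$ has mean zero, and so
$$v_E(K)=1+\frac{k\varepsilon^2}2\int_{S_E}\big((k-1)\varphi^2-|\nabla^{S_E}\varphi|^2\big)\,du+O(\varepsilon^3).$$
The Hopf vector field $iu$ is tangent to every such $S_E$, and $\int(\partial_{iu}\varphi)^2\,du=l^2$. Hence
$$\mu_\nu(K)^{1/k}\le1+\frac{\varepsilon^2}2(k-1-l^2)+O(\varepsilon^3).$$
Since $\varphi$ is a spherical harmonic of degree $l$,
$$r_{N-1}(K)=1+\frac{\varepsilon^2}2\Big(N-2-\frac{N-2}{N-1}\,l(l+N-2)\Big)+O(\varepsilon^3).$$
Choose $l$ large, and then $\varepsilon$ small. ∎
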